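\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{statement}[theorem]{Statement}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The order of invariant multilinear differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Invariant operators, tensor fields, Lie algebras of vector fields}
\subjclass[2020]{53A55, 17B66, 58A32}

\begin{document}

\begin{abstract}
Consider differential operators $T(V_1)\otimes\dots\otimes T(V_m)\to T(V)$
between spaces of tensor fields on an $n$-dimensional manifold that commute
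with all changes of coordinates. Their order is at most $1$ for $m=1$ and, by
Grozman's theorem, at most $3$ for $m=2$.

We find the exact bound for every $m$ in large dimension. If $n>m(2^m+1)$, the
maximal order, taken over all irreducible finite-dimensional fibers, equals
$2m-1$. For operators invariant under volume-preserving changes of coordinates
it equals $2m$. When the highest weights of the $V_a$ are close to constant, a
linear condition on $n$ suffices: for instance, $n>3m$ for weighted symmetric
tensors of any valences. The bound $2m-1$ is false for every $n\le m-2$.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{1. Invariant operators and their order}
For a finite-dimensional complex $\fgl(n)$-module $V$, let $T(V)$ be the space
of tensor fields with fiber $V$ on a coordinate domain. An $m$-linear
differential operator
\[
D\colon T(V_1)\otimes\dots\otimes T(V_m)\longrightarrow T(V)
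\]
is \emph{invariant} if
\[
L_\xi D(t_1,\dots,t_m)=\sum_{a=1}^m D(t_1,\dots,L_\xi t_a,\dots,t_m)
\]
for every vector field $\xi$, where $L_\xi$ is the Lie derivative. Operators
that commute with local diffeomorphisms have this property. The infinitesimal
definition also allows densities of any complex weight. The \emph{order} of $D$
is the largest total number of differentiations, in all arguments together,
that occurs in one term of $D$.

For $m=1$ and irreducible fibers, the only invariant operator of positive order
is the exterior differential (Rudakov \cite{R}, Kirillov \cite{Ki1}, Terng
\cite{T}). Grozman \cite{G} listed the invariant operators for $m=2$ and found
that their order never exceeds $3$. The question treated here is how the
sequence $1,3,\dots$ continues.

\subsection*{2. Related results}
Kirillov showed that the order is bounded when $m$ and $n$ are fixed; see the
surveys \cite{Ki2} and \cite{GLS}. Katsylo and Timashev \cite{KT} proved a
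finite generation theorem for natural operators of bounded degree. For given
fibers $V_1,\dots,V_m$, boundedness of the order also follows from the
Noetherianity theorem of Feigin, Kanel-Belov and Khoroshkin \cite{FKK}.

More is known on the line. Feigin and Fuchs \cite{FF} described the
skew-symmetric operators, and Bouarroudj \cite{B} the ternary ones. Recently
Chen, Su, Wu and Xiao \cite[Corollary~3.6]{CSWX} proved that for $n=1$ the
order is at most $m^2-m+1$. On the line there are operators of order
$m(m+1)/2$, so a quadratic bound is unavoidable there.

In large dimension, Markl \cite{M} describes natural operators by graph
complexes; see also \cite{D}. That description is exact when the dimension is
at least the number of edges of the graphs, and this number depends on the
valences of the tensors. It therefore does not reach all fibers on a manifold
of a given dimension. To our knowledge, no bound linear in $m$ and valid for all
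fibers was known in any range of dimensions.

\subsection*{3. Methods}
As in \cite{R} and \cite{G}, we replace an operator by its value at a point,
which is a functional invariant under the vector fields vanishing there. Like
Grozman, we then use only vector fields on a coordinate subspace. The
difference is in the choice of the subspace $Y$ and of the component of the
operator. We arrange that $\dim Y=m+1$ and that $\fsl(Y)$ acts trivially on the
chosen vectors of all the fibers, however large their highest weights are.

Linear vector fields then move all the derivatives into the directions of $Y$,
and quadratic ones give a system of equations that involves the fibers only
through $m$ numbers. We write this system in terms of graphs, in the spirit of
\cite{M}. It resembles Arnold's three-term relation \cite{A} and, as is usual
for such relations, is solved by eliminating the vertices one at a time.

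\subsection*{4. The result}
For $n>m(2^m+1)$ the sequence continues as $1,3,5,\dots,2m-1$. For
volume-preserving changes of coordinates the maximal order is $2m$ in the same
range. Theorem~\ref{main} states this with a more flexible condition on $n$,
which is linear in $m$ for many of the usual tensor fields.

\subsection*{5. On open problems}
The theorem falls short of the statement one would like best, namely that the
maximal order is $2m-1$ if and only if $n\ge m-1$. We prove the ``only if''
part (Statement~\ref{wronskian}) and conjecture the ``if'' part; for $m\le2$ it
follows from the results quoted above. The factor $2^m$ enters our proof only
through Statement~\ref{fixed}.

For fixed $n$, the maximal order grows at least as fast as a constant multiple
of $m^{1+1/n}$. We do not know whether this is its true rate of growth when
$n>1$. Nor do we give a list of all $m$-linear operators.

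\section{The operators of high order}

Let $\Omega^i$ be the space of differential $i$-forms and $\Vol^\lambda$ the
space of $\lambda$-densities. Fix a local volume form $\vol$. For
$\omega_1,\dots,\omega_m\in\Omega^{n-1}$, define functions $f_a$ by
$d\omega_a=f_a\vol$.

\subsection*{Order $2m-1$}
Set
\[
W(\omega_1,\dots,\omega_m)=\sum_{a=1}^m(-1)^{a-1}f_a\,
df_1\wedge\dots\wedge\widehat{df_a}\wedge\dots\wedge df_m\otimes\vol^m .
\]
Where $f_1\neq0$, this is
$f_1^m\,d(f_2/f_1)\wedge\dots\wedge d(f_m/f_1)\otimes\vol^m$, which does not
depend on the choice of $\vol$. So $W$ is an invariant operator with values in
$\Omega^{m-1}\otimes\Vol^m$. For $n\ge m-1$ it is nonzero and has order $2m-1$.
For $m=1$ it is the exterior differential, and for $m=2$ it is, up to a factor,
the third order operator $T_1$ of \cite{G}.

\subsection*{Order $2m$}
The symmetric product
\[
S(\omega_1,\dots,\omega_m)=df_1\cdots df_m
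\]
is nonzero, has order $2m$, and commutes with all vector fields that preserve
$\vol$.

\subsection*{Small dimensions}
The classical generalized Wronskians show that the bound $2m-1$ cannot hold in
every dimension.

\begin{statement}\label{wronskian}
Arrange the monomials in $n$ variables in order of nondecreasing degree, and
let $e$ be the sum of the degrees of the first $m$ of them. There is an
invariant $m$-linear operator of order $m+e$ with irreducible fibers. This
order is at least $2m$ if $n\le m-2$, and it always exceeds
$\frac m2\lfloor(m/2)^{1/n}\rfloor$.
\end{statement}

\begin{proof}
Let $\Sigma$ be the set of the first $m$ monomials, and let $\mathcal L_1$ be
the Lie algebra of polynomial vector fields with zero $1$-jet at the origin. It
raises the degree of polynomial volume forms. Hence it preserves the span of the
forms $x^\beta\vol$ with $x^\beta\notin\Sigma$, and acts nilpotently on the
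$m$-dimensional quotient by this span. Therefore
\[
(\omega_1,\dots,\omega_m)\longmapsto
\det\bigl(\partial^\beta f_a(0)\bigr)_{x^\beta\in\Sigma,\ 1\le a\le m}
\]
is an $\mathcal L_1$-invariant functional on polynomial forms. It is homogeneous
of degree $m+e$, and it is nonzero because $d\colon\Omega^{n-1}\to\Omega^n$ is
onto.

The $\mathcal L_1$-invariant functionals of this degree form a
finite-dimensional $\fgl(n)$-module. Let $Z$ be an irreducible submodule.
Evaluation gives a map $(\Omega^{n-1})^{\otimes m}\to Z^*$ that commutes with
the vector fields vanishing at the origin. Translating this map to all points,
we get an operator of order $m+e$ with constant coefficients and with values in
$T(Z^*)$. It is invariant, since every vector field is the sum of a constant
field and a field vanishing at any prescribed point.

If $m\ge n+2$, then $\Sigma$ contains a monomial of degree $2$, so $e\ge m$. The
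last estimate holds because at most $j^n$ monomials have degree less than $j$.
\end{proof}

\subsection*{The theorem}
Let $V$ be an irreducible finite-dimensional $\fgl(n)$-module with highest
weight $(\nu_1,\dots,\nu_n)$. Its \emph{defect} $\df V$ is $n$ minus the largest
number of equal coordinates among the $\nu_l$. The defect does not change when
$T(V)$ is multiplied by $\Vol^\lambda$. Densities have defect $0$. Symmetric
covariant tensors and symmetric contravariant tensors of any valence have defect
at most $1$, and so do $(n-1)$-forms. Every irreducible component of a tensor
with $j$ indices has defect at most $j$.

\begin{theorem}\label{main}
Let $m\ge1$, and let $V_1,\dots,V_m,V$ be irreducible finite-dimensional
$\fgl(n)$-modules. Select any $k$ of the modules $V_1,\dots,V_m$, where
$0\le k\le m$, and let $r$ be the sum of the defects of the other $m-k$.
Suppose that
\begin{equation}\label{range}
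n>r+m(2^k+1).
\end{equation}
Let $D\colon T(V_1)\otimes\dots\otimes T(V_m)\to T(V)$ be a differential
operator.
\begin{enumerate}
\item[(a)] If $D$ is invariant, then its order is at most $2m-1$.
\item[(b)] If $D$ commutes with the divergence-free vector fields, then its
order is at most $2m$.
\end{enumerate}
\end{theorem}

Taking $k=m$ and $k=0$, and recalling the operators $W$ and $S$, we get the two
extreme cases.

\begin{corollary}
\emph{1)} If $n>m(2^m+1)$, then the maximal order of an invariant $m$-linear
operator, over all irreducible finite-dimensional fibers, is exactly $2m-1$. In
the divergence-free case it is exactly $2m$.

\emph{2)} The same upper bounds hold, for every $V$, as soon as
$n>2m+\sum_a\df V_a$. In particular, for arguments of defect at most $1$ they
hold, and are attained, for all $n>3m$.
\end{corollary}

The bounds extend to completely reducible fibers by decomposition into
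irreducible components.

\section{The beginning of the proof}

We prove (a) and (b) together. Call a polynomial vector field
\emph{admissible} if it vanishes at the origin and, in case (b), has zero
divergence. Let $D$ have order $d\ge1$, and place the origin at a point where
the terms of order $d$ do not all vanish. From now on all tensor fields are
polynomial.

For a linear form $\alpha$ and a vector $w$ in $\C^n$, let $E(\alpha,w)$ denote
the action of the linear vector field $\alpha\partial_w\in\fgl(n)$ on a fiber.
Then
\begin{equation}\label{bracket}
[E(\zeta,w),E(\alpha,w')]=\alpha(w)E(\zeta,w')-\zeta(w')E(\alpha,w).
\end{equation}
The field $\varphi\partial_w$ acts on tensor fields by
$\varphi\partial_w+E(d\varphi,w)$.

Set $V_0=V^*$. The space $V_0\otimes T(V_1)\otimes\dots\otimes T(V_m)$ consists
of polynomials in $m$ points $x^{(1)},\dots,x^{(m)}\in\C^n$ with values in
$V_0\otimes V_1\otimes\dots\otimes V_m$. A field $\varphi\partial_w$ with
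$\varphi(0)=0$ acts on it by
\begin{equation}\label{action}
L_{\varphi\partial_w}=E_0(d_0\varphi,w)+\sum_{a=1}^m
\Bigl(\varphi(x^{(a)})\,\partial_w^{(a)}+E_a(d_{x^{(a)}}\varphi,w)\Bigr).
\end{equation}
Here $E_b$ acts on $V_b$, and $\partial_w^{(a)}$ differentiates with respect to
$x^{(a)}$.

The functional
\[
v_0\otimes t_1\otimes\dots\otimes t_m\longmapsto
\langle v_0,D(t_1,\dots,t_m)(0)\rangle
\]
vanishes on the image of $L_\xi$ for every admissible $\xi$. The homogeneous
components of an admissible field are admissible, and they act homogeneously. So
the same is true of the degree $d$ component $p$ of this functional. Thus
\begin{equation}\label{inv}
p\neq0,\qquad p\circ L_\xi=0\quad\text{for all admissible }\xi .
\end{equation}
Since $p$ is homogeneous, it can be applied to formal power series. For linear
forms $\eta=(\eta_1,\dots,\eta_m)$ we write
\[
e_\eta=\exp\bigl(\eta_1(x^{(1)})+\dots+\eta_m(x^{(m)})\bigr).
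\]

\section{The choice of the subspace}

For $N\le n$ we regard $\fgl(N)$ and $\fsl(N)$ as acting on the first $N$
coordinates. We use the classical branching rule \cite[Theorem~8.1.1]{GW}: the
restriction to $\fgl(N-1)$ of the irreducible finite-dimensional
$\fgl(N)$-module with highest weight $\nu$ is the direct sum of the irreducible
modules whose highest weights $\mu$ satisfy
\[
\nu_1\ge\mu_1\ge\nu_2\ge\dots\ge\mu_{N-1}\ge\nu_N .
\]
An inequality between complex numbers means here that the difference is a
non-negative integer.

\begin{lemma}\label{branch}
Let $U$ be an irreducible finite-dimensional $\fgl(N)$-module.

\emph{1)} Every irreducible component of the restriction of $U$ to $\fgl(N-1)$
has defect at most $\df U$.

\emph{2)} Let $K\ge1$. If $N\ge 2K-1$ or $N\ge K+\df U$, then $U$ contains a
nonzero vector annihilated by $\fsl(K)$.
\end{lemma}

\begin{proof}
Let $\nu$ be the highest weight of $U$.

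1) If $\nu$ has $j$ equal coordinates, then $\mu$ has at least $j-1$ equal
coordinates.

2) In both cases $\nu_K\ge\nu_{N-K+1}$. In the first case this is because
$K\le N-K+1$. In the second, $\nu_{l+1}=\dots=\nu_{l+K}$ for some
$0\le l\le N-K$, and
$\nu_K\ge\nu_{l+K}=\nu_{l+1}\ge\nu_{N-K+1}$. So there is a number $\gamma$ such
that
\[
\nu_K\ge\gamma\ge\nu_{N-K+1}.
\]
If $N>K$, let $\mu_l$ be the number nearest to $\gamma$ that satisfies
$\nu_l\ge\mu_l\ge\nu_{l+1}$. Then $\mu$ occurs in the restriction to
$\fgl(N-1)$, and $\mu_K\ge\gamma\ge\mu_{N-K}$. This is the same condition with
$N-1$ in place of $N$. Continuing, we reach a $\fgl(K)$-submodule whose highest
weight $\mu$ satisfies $\mu_K\ge\gamma\ge\mu_1$. This submodule is
one-dimensional.
\end{proof}

Write $\C^n=Y\oplus X$, where $Y$ is spanned by the first $m+1$ basis vectors
and $X$ by the others. We identify $Y^*$ with the space of linear forms
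vanishing on $X$, and $X^*$ with the space of those vanishing on $Y$.

\begin{statement}\label{fixed}
Assume \eqref{range}. There are vectors $v_b\in V_b$ and numbers $\lambda_b$,
where $0\le b\le m$, such that
\begin{equation}\label{scalar}
E_b(\zeta,w)v_b=\lambda_b\,\zeta(w)\,v_b\qquad(\zeta\in Y^*,\ w\in Y),
\end{equation}
and there are $\alpha_1,\dots,\alpha_d\in X^*$ and
$h(1),\dots,h(d)\in\{1,\dots,m\}$ such that
\begin{equation}\label{nonzero}
p\Bigl(\prod_{i=1}^d\alpha_i(x^{(h(i))})\cdot v\Bigr)\neq0,
\qquad v=v_0\otimes\dots\otimes v_m .
\end{equation}
\end{statement}

\begin{proof}
The degree $d$ components of the series $e_\kappa$, where
$\kappa=(\kappa_1,\dots,\kappa_m)$ runs over all $m$-tuples of linear forms,
span the homogeneous polynomials of degree $d$. So for some $\kappa$ the
functional $q_0(v)=p(e_\kappa v)$ on $V_0\otimes\dots\otimes V_m$ is nonzero. By
\eqref{inv}, $p$ is $\SL(n)$-invariant. We may therefore assume that
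$\kappa_1,\dots,\kappa_m$ depend only on the last $m$ coordinates. Then $q_0$ is
$\fsl(n-m)$-invariant.

Number the arguments so that the $k$ selected ones come last. Set $N_0=n-m$ and
\[
N_b=\begin{cases}
N_{b-1}-\df V_b&\text{for }1\le b\le m-k,\\
2^{m-b}m+1&\text{for }m-k<b\le m.
\end{cases}
\]
By \eqref{range}, $N_{m-k}=n-m-r\ge2^km+1$. Hence $N_{b-1}\ge2N_b-1$ for
$b>m-k$, and $N_m\ge m+1$. By Lemma~\ref{branch}, for each $b\ge1$ every
irreducible $\fgl(N_{b-1})$-submodule of $V_b$ contains a nonzero vector
annihilated by $\fsl(N_b)$.

Suppose that $q_{b-1}$ is a nonzero $\fsl(N_{b-1})$-invariant functional on
$V_0\otimes V_b\otimes\dots\otimes V_m$. Regard it as a homomorphism of
$\fsl(N_{b-1})$-modules
\[
V_b\longrightarrow(V_0\otimes V_{b+1}\otimes\dots\otimes V_m)^*.
\]
It is nonzero on some irreducible $\fgl(N_{b-1})$-submodule $U\subset V_b$.
Since $U$ is also irreducible over $\fsl(N_{b-1})$, the homomorphism is
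injective on $U$. Take a nonzero $v_b\in U$ annihilated by $\fsl(N_b)$, and let
$q_b$ be its image. Then $q_b$ is nonzero and $\fsl(N_b)$-invariant.

After $m$ steps we have a nonzero $\fsl(N_m)$-invariant functional $q_m$ on
$V_0$. By complete reducibility, it is nonzero on some vector $v_0$ annihilated
by $\fsl(N_m)$. Now all the $v_b$ are annihilated by $\fsl(Y)=\fsl(m+1)$, and
$p(e_\kappa v)\neq0$.

The weight components of $v_b$ are also annihilated by $\fsl(Y)$. So we may take
each $v_b$ to be a weight vector, which gives \eqref{scalar}. Finally,
$n-m\ge m+1$, so $\kappa_a\in X^*$. Expanding the degree $d$ component of
$e_\kappa$ into monomials gives \eqref{nonzero}.
\end{proof}

\section{The system of equations}

Fix the data of Statement~\ref{fixed}. For a map
$c\colon\{1,\dots,d\}\to\{0,\dots,m\}$, linear forms
$\eta_1,\dots,\eta_m\in Y^*$ and vectors $w_1,\dots,w_d\in Y$, set
\[
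F_c(\eta;w_1,\dots,w_d)=
p\Bigl(e_\eta\cdot\prod_{i=1}^dE_{c(i)}(\alpha_i,w_i)\,v\Bigr).
\]
Since $\alpha_i(w_j)=0$, the operators in the product commute by
\eqref{bracket}. The polynomial $F_c$ is homogeneous of degree $d$ in $\eta$ and
linear in each $w_i$.

\begin{lemma}\label{move}
For some $c$, the polynomial $F_c$ is nonzero.
\end{lemma}

\begin{proof}
The field $\alpha_i\partial_{w_i}$ is admissible. By \eqref{action} it acts as
$A_i+B_i$, where
\[
A_i=\sum_{a=1}^m\alpha_i(x^{(a)})\,\partial^{(a)}_{w_i},\qquad
B_i=\sum_{b=0}^mE_b(\alpha_i,w_i).
\]
These $2d$ operators commute with one another, and $p\circ A_i=-p\circ B_i$.
Hence $p\circ A_1\cdots A_d=(-1)^d\,p\circ B_1\cdots B_d$. Apply both sides to
$e_\eta v$. As $p$ has degree $d$, we get
\[
p\Bigl(\prod_{i=1}^d\Bigl(\sum_{a=1}^m\eta_a(w_i)\,\alpha_i(x^{(a)})\Bigr)
\cdot v\Bigr)=(-1)^d\sum_cF_c(\eta;w_1,\dots,w_d).
\]
Take $\eta_1,\dots,\eta_m$ linearly independent, and choose $w_i$ with
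$\eta_a(w_i)=\delta_{a,h(i)}$. Then the left side is the nonzero number
\eqref{nonzero}.
\end{proof}

Fix such a map $c$ and write $F=F_c$. By \eqref{bracket} and \eqref{scalar}, the
argument of $p$ in the definition of $F$ depends $\SL(Y)$-equivariantly on
$(\eta;w_1,\dots,w_d)$. So $F$ is $\SL(Y)$-invariant. Its degree in the forms
$\eta_a$ equals its degree in the vectors $w_i$, so it is $\GL(Y)$-invariant.

The first fundamental theorem \cite[Theorem~5.2.1]{GW} says that every
$\GL(Y)$-invariant polynomial of vectors and linear forms is a polynomial in
their pairings. We record this as follows. Introduce commuting variables
$u_a^i$, where $1\le i\le d$ and $1\le a\le m$, and put $u_0^i=0$. Call a
polynomial in these variables \emph{multilinear} if it is homogeneous of degree
one in each group $u_1^i,\dots,u_m^i$. Then there is a nonzero functional $\Phi$
on the multilinear polynomials such that
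\begin{equation}\label{Phi}
F=\Phi(\theta_1\cdots\theta_d),\qquad
\theta_i=\sum_{a=1}^m\eta_a(w_i)\,u_a^i .
\end{equation}

\begin{lemma}\label{equations}
The functional $\Phi$ vanishes on the multilinear elements of the ideal
generated by the polynomials
\begin{equation}\label{quadratic}
u_a^iu_a^j-u_a^iu_{c(i)}^j-u_{c(j)}^iu_a^j\qquad(i\neq j,\ 0\le a\le m).
\end{equation}
In case \emph{(a)} it also vanishes on the multilinear elements of the ideal
generated by
\begin{equation}\label{linear}
\sum_{a=1}^m\lambda_au_a^i-u^i_{c(i)}\qquad(1\le i\le d).
\end{equation}
\end{lemma}

\begin{proof}
Let $\zeta\in Y^*$ and $w\in Y$. The field $\xi=\frac12\zeta^2\partial_w$ has
divergence $\zeta(w)\zeta$. So it is always admissible in case (a), and it is
admissible in case (b) when $\zeta(w)=0$. By \eqref{action},
\[
L_\xi=\sum_{a=1}^m\Bigl(\tfrac12\zeta(x^{(a)})^2\,\partial_w^{(a)}
+\zeta(x^{(a)})\,E_a(\zeta,w)\Bigr).
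\]
Let $B=\prod_iE_{c(i)}(\alpha_i,w_i)$, and let $B^{[i]}$ be the same product
with $w_i$ replaced by $w$. Since $\alpha_i(w)=0$, formulas \eqref{bracket} and
\eqref{scalar} give
\[
E_a(\zeta,w)\,Bv=\lambda_a\zeta(w)\,Bv-\sum_{i:\,c(i)=a}\zeta(w_i)\,B^{[i]}v .
\]
Let $\nabla_a$ denote the derivative with respect to $\eta_a$ in the direction
$\zeta$, and put $\nabla_0=0$. Then $\zeta(x^{(a)})e_\eta=\nabla_ae_\eta$ and
$\partial_w^{(a)}e_\eta=\eta_a(w)e_\eta$. The equality
$p(L_\xi(e_\eta Bv))=0$ therefore reads
\begin{equation}\label{pde}
\sum_{a=1}^m\Bigl(\tfrac12\eta_a(w)\nabla_a^2F
+\lambda_a\zeta(w)\nabla_aF\Bigr)
-\sum_{i=1}^d\zeta(w_i)\,\nabla_{c(i)}\bigl(F|_{w_i=w}\bigr)=0 .
\end{equation}

Substitute \eqref{Phi} into \eqref{pde}. Write
\[
z=\zeta(w),\qquad z_i=\zeta(w_i),\qquad y_a=\eta_a(w),
\]
and let $\Theta_i$ (respectively $\Theta_{ij}$) be the product of all the
$\theta$'s except $\theta_i$ (respectively $\theta_i$ and $\theta_j$). We have
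$\nabla_a\theta_i=z_iu_a^i$. Replacing $w_i$ by $w$ turns $\theta_i$ into
$\sum_ay_au_a^i$, and $\nabla_{c(i)}$ sends this to $zu^i_{c(i)}$. Hence
\eqref{pde} becomes
\begin{multline*}
\sum_{a=1}^m\sum_{i<j}y_az_iz_j\,
\Phi\Bigl(\bigl(u_a^iu_a^j-u_a^iu_{c(i)}^j-u_{c(j)}^iu_a^j\bigr)
\Theta_{ij}\Bigr)\\
+\sum_{i=1}^dzz_i\,
\Phi\Bigl(\Bigl(\sum_{a=1}^m\lambda_au_a^i-u_{c(i)}^i\Bigr)\Theta_i\Bigr)=0 .
\end{multline*}

Since $\dim Y=m+1$, we may take $\eta_1,\dots,\eta_m,\zeta$ to be a basis of
$Y^*$. Then $y_a$, $z$, $z_i$ and $\eta_a(w_i)$ are the coordinates of the
vectors $w,w_1,\dots,w_d$. They are independent variables, except that in case
(b) we must put $z=0$. So each coefficient of a monomial in these variables
vanishes, and in case (b) each coefficient of a monomial not involving $z$. This
is the assertion of the lemma; for $a=0$ the polynomial \eqref{quadratic} is
zero.
\end{proof}

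It remains to show that these ideals contain all multilinear polynomials when
$d$ is large. The dimension $n$ and the fibers play no further role.

\section{Solution (the divergence-free case)}\label{secfree}

In this section $\equiv$ denotes congruence modulo the ideal generated by
\eqref{quadratic}. Thus, for $i\neq j$,
\begin{equation}\label{three}
u_a^iu_a^j\equiv u_a^iu_{c(i)}^j+u_{c(j)}^iu_a^j .
\end{equation}
Putting $a=c(i)$, we obtain
\begin{equation}\label{two}
u_{c(j)}^iu_{c(i)}^j\equiv0 .
\end{equation}

By a \emph{monomial} we now mean a product of variables $u_a^i$, $a\neq0$, in
which each upper index occurs at most once. We picture a monomial as an oriented
graph on the vertices $0,1,\dots,m$. The factor $u_a^i$ is an edge, labeled $i$,
with tail $c(i)$ and head $a$. No edge has head $0$.

An edge whose head and tail coincide is a \emph{loop}; any other edge is an
\emph{arrow}. A \emph{cycle} is an oriented cycle made of arrows. A monomial is
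\emph{reduced} if it has no cycles and each vertex is the head of at most one
loop and of at most one arrow.

\begin{lemma}\label{cycle}
A monomial that has a cycle, or two loops at the same vertex, is congruent to
zero.
\end{lemma}

\begin{proof}
For two loops at one vertex, and for a cycle of length $2$, this is
\eqref{two}. Suppose that a cycle of length at least $3$, without repeated
vertices, contains consecutive arrows $i\colon a_1\to a_2$ and
$j\colon a_2\to a_3$. Then $c(i)=a_1$ and $c(j)=a_2$, so \eqref{three} with
$a=a_3$ gives
\[
u^i_{a_2}u^j_{a_3}\equiv u^i_{a_3}u^j_{a_3}-u^i_{a_3}u^j_{a_1}.
\]
In both terms on the right, the arrow $i$ goes from $a_1$ to $a_3$. So both
resulting monomials have a shorter cycle, and we conclude by induction on the
length.
\end{proof}

\begin{lemma}\label{reduce}
Let $Q$ be a set of vertices containing $0$, and let $\mu$ be a monomial all of
whose edges have both ends in $Q$. Then $\mu$ is congruent to a linear
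combination of reduced monomials with the same labels and the same property. In
particular, $\mu\equiv0$ if $\mu$ has more than $2(|Q|-1)$ edges.
\end{lemma}

\begin{proof}
Call a subset $P\subset Q\setminus\{0\}$ \emph{finished} for a monomial if each
vertex of $P$ is the head of at most one arrow, and every edge with tail in $P$
has its head in $P$. The empty set is finished. We show how to enlarge a
finished set $P\neq Q\setminus\{0\}$ by one vertex.

By Lemma~\ref{cycle} we may assume that the monomial has no cycles. Then there
is a vertex $a\in Q\setminus(P\cup\{0\})$ such that every arrow with tail $a$
has its head in $P$. Suppose that two arrows $i$ and $j$ have head $a$. Their
tails are different from $a$, and they lie outside $P$ because $P$ is finished.

Apply \eqref{three} to $u_a^iu_a^j$. In each of the two resulting terms, one of
these edges has been redirected to the tail of the other; if that tail is $0$,
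the term vanishes. All edges still have both ends in $Q$. No edge with an end in
$P$ has changed, and no edge with tail $a$ has changed. The number of arrows
with head $a$ has dropped by one. Repeating this step, we get a linear
combination of monomials for which $P\cup\{a\}$ is finished.

Eventually $Q\setminus\{0\}$ is finished for all the monomials obtained. Those
that are not reduced are congruent to zero by Lemma~\ref{cycle}. In a reduced
monomial, each of the $|Q|-1$ nonzero vertices is the head of at most two edges.
This gives the last assertion.
\end{proof}

Take $Q=\{0,\dots,m\}$. If $d>2m$, then all multilinear monomials are congruent
to zero. So $\Phi=0$ by Lemma~\ref{equations}, a contradiction. Hence $d\le2m$
in both cases of Theorem~\ref{main}, and part (b) is proved.

\section{Solution (the general case)}

We must exclude $d=2m$ in case (a). Now $\equiv$ denotes congruence modulo the
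ideal generated by both \eqref{quadratic} and \eqref{linear}. The number
$\lambda_0$ does not occur in these polynomials, so we may redefine it by
\[
\lambda_0+\lambda_1+\dots+\lambda_m=1 .
\]

By \eqref{three} and \eqref{two}, the ideal is also generated by the polynomials
\[
\bigl(u_a^i-u_{c(j)}^i\bigr)\bigl(u_a^j-u_{c(i)}^j\bigr)
\quad(i\neq j,\ 0\le a\le m)
\qquad\text{and}\qquad
\sum_{a=0}^m\lambda_a\bigl(u_a^i-u_{c(i)}^i\bigr).
\]
Indeed, the product with $a=0$ is the left side of \eqref{two}, and the product
with any other $a$ is the sum of that polynomial and \eqref{quadratic}.

These generators involve only the differences $u_a^i-u_b^i$. So for any vertex
$o$, the linear change of variables $\tilde u_a^i=u_a^i-u_o^i$ gives a system of
the same form, in which $o$ plays the role of the vertex $0$. Since $m\ge1$ and
$\sum_a\lambda_a=1$, some $\lambda_o$ differs from $1$. After this change of
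variables and a renumbering of the vertices, we may assume that
\[
\lambda_0\neq1 .
\]

\begin{lemma}\label{top}
If $\lambda_0\neq1$, then every reduced monomial $\mu$ with $2m$ edges is
congruent to zero.
\end{lemma}

\begin{proof}
Each nonzero vertex is the head of exactly one loop and exactly one arrow of
$\mu$. There are no cycles, so the arrows form a tree on all the vertices,
directed away from the root $0$.

Let $i\colon0\to b$ be an arrow of $\mu$, so that $c(i)=0$. Write
$\mu=u_b^i\mu'$, and let $P_b$ consist of $b$ and all its descendants in the
tree. We claim that
\begin{equation}\label{claim}
u_a^i\mu'\equiv\begin{cases}\mu&\text{if }a\in P_b,\\
0&\text{if }a\notin P_b.\end{cases}
\end{equation}

Let $a\in P_b$, $a\neq b$, and let $j\colon a'\to a$ be the arrow of $\mu'$ with
head $a$. Since $c(i)=0$ and $c(j)=a'$, relation \eqref{three} says that
$u_a^iu_a^j\equiv u_{a'}^iu_a^j$. Hence $u_a^i\mu'\equiv u_{a'}^i\mu'$. Moving
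along the tree from $a$ back to $b$, we get the first line of \eqref{claim}.

Now let $a\notin P_b$, $a\neq0$, and let $Q$ be the complement of $P_b$. The
monomial $\mu'$ has $2(|Q|-1)$ edges with both ends in $Q$, namely one loop and
one arrow for each nonzero vertex of $Q$. The factor $u_a^i$ is one more such
edge. The product of these edges is congruent to zero by Lemma~\ref{reduce}.
This proves the second line of \eqref{claim}.

Multiply \eqref{linear} by $\mu'$. Since $u^i_{c(i)}=0$, formula \eqref{claim}
gives
\[
\Bigl(\sum_{a\in P_b}\lambda_a\Bigr)\mu\equiv0 .
\]
As $b$ runs over the heads of the arrows issuing from $0$, the sets $P_b$
partition $\{1,\dots,m\}$. Summing over $b$, we obtain
$(1-\lambda_0)\mu\equiv0$.
\end{proof}

If $d=2m$, then Lemmas~\ref{reduce} and~\ref{top} show that every multilinear
polynomial lies in the ideal. So $\Phi=0$ by Lemma~\ref{equations}, a
contradiction. Hence $d\le2m-1$ in case (a), and Theorem~\ref{main} is proved.
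\qed

\end{document}
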